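\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\N}{\mathbb{N}}

\begin{document}
\title{An additive form of the dimension inequality\\
Relative Krull dimension, stability, polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a commutative ring of Krull dimension $\le m$ and $B$ an $A$-algebra of relative dimension $\le n$. The dimension of $B$ may reach $(m+1)(n+1)-1$. We prove constructively, with no finiteness hypothesis, that the theorems of Kronecker, Bass, Serre and Forster nevertheless hold over $B$ as they do in dimension $m+n$. For $B=A[X_1,\dots,X_n]$ with $n\ge1$, every projective module of rank $\ge m+n$ has a unimodular element, and this bound is optimal for all $m,n\ge1$. We also construct a non-free stably free module of rank $2$ over $A[X_1,X_2,X_3]$, with $A$ a local domain of dimension $1$. This disproves a conjecture of Yengui.
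\end{abstract}

\noindent MSC: 13C15, 13C10, 19A13, 19B10, 03F65.

\smallskip\noindent Key words: Krull dimension, stable range, projective modules, constructive mathematics.

\bigskip\centerline{\bf Notice}

\medskip
This article continues Section 5 of Coquand and Lombardi's paper \cite{CL} and uses the vocabulary of Chapters XIII and XIV of \cite{LQ}. Sections 1 and 2 are constructive. Sections 3 and 4 use classical mathematics. Rings are commutative, and projective modules are finitely generated of constant rank.

\tableofcontents

\section*{Introduction}

The main theorem of \cite{CL} on ring extensions, Th\'eor\`eme 5.7, is the constructive inequality
\begin{equation}\label{eq:CL}
\dim A\le m,\quad \dim(B/A)\le n\qquad\Longrightarrow\qquad \dim B\le (m+1)(n+1)-1 .
\end{equation}
Classically, $\dim(B/A)$ is the supremum of the dimensions of the fibres. As a statement about chains of primes, \eqref{eq:CL} cannot be improved, since polynomial rings attain equality \cite{AG}.

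In the classical theorems on generators and projective modules, a bound $\dim B<r$ is used through the following property, called \emph{$r$-stability} in \cite[Ch.~XIV]{LQ}:
\begin{equation}\label{eq:st}
\forall x\in B^r\quad\forall b\in B\quad\exists y\in B^r\qquad b\in\sqrt{\gen{x_1+by_1,\dots,x_r+by_r}} .
\end{equation}
Inequality \eqref{eq:CL} gives \eqref{eq:st} for $r=(m+1)(n+1)$. We prove it for $r=m+n+1$ under the same hypotheses, and this value is optimal. The result is an algebraic counterpart of Hurewicz's inequality for maps of compact spaces.

The known non-Noetherian theorems, due to Heitmann \cite{He}, Coquand, Lombardi and Quitt\'e \cite{CLQ} and Ducos \cite{Du}, take as input a dimension of $B$ itself. We know of no earlier general bound in terms of $m$ and $n$ that is better than the one obtained from \eqref{eq:CL}.

\medskip\noindent The article is arranged as follows.

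\paragraph{Stable algebras}~

\noindent Section 1 recalls stability and its consequences. We work with a relative form, in which the relation \eqref{eq:st} is required in a $B$-algebra while $y$ is still taken in $B^r$.

\paragraph{The additive inequality}~

\noindent Section 2 proves the main result, Theorem \ref{th:main}. The saving comes from using one coordinate of $x$, instead of $n+1$, for each step down in the dimension of the base.

\paragraph{Polynomial rings}~

\noindent If $A$ is Noetherian of dimension $m$, projective $A[X_1,\dots,X_n]$-modules of rank $>m$ have unimodular elements, by Plumstead \cite{Pl} for $n=1$ and Bhatwadekar and Roy \cite{BR} for all $n$. For arbitrary $A$ and $n=1$, Gupta \cite{Gu} obtains a unimodular element in rank $\ge\dim A[X]$, a number which may be $2m+1$. Theorem \ref{th:poly} gives one in rank $\ge m+n$, for every $A$ and $n\ge1$. In particular Plumstead's splitting theorem needs no Noetherian hypothesis. We also show that stably free modules of rank $\ge m+n$ are free, which for $n=1$ is a theorem of Yengui \cite{Ye}.

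\paragraph{The number of variables matters}~

\noindent One would like to remove $n$ from these bounds, as in the Noetherian case. For stably free modules this is Conjecture 8 of \cite{Ye}; see also the final conjecture of \cite{Ab}. Section 4 shows that it is impossible. For all $m,n\ge1$ we construct a projective module of rank $m+n-1$ without unimodular elements (Theorem \ref{th:char0}). In characteristic $2$ we construct stably free modules without unimodular elements in every even rank from $2$ to $m+n-2$ (Theorem \ref{th:char2}).

The closest earlier example is Sch\"appi's counterexample to the Hermite ring conjecture \cite{Sc}, which is also detected by a Witt group. It concerns one variable, so by \cite{Ye} its rank is at most the dimension of its base ring.

\paragraph{Conclusion}~

\noindent We thus determine the optimal bound for the stability of an arbitrary extension, and the optimal bound for splitting over polynomial rings. For stably free modules of rank $>m$ over $A[X_1,\dots,X_n]$ the answer is not quite complete. We do not decide the rank $m+n-1$ or the odd ranks below it, and our stably free examples are only in characteristic $2$.

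\section{Stable algebras}

\subsection{Krull dimension and relative dimension}

Let $B'$ be a $B$-algebra, $b\in B$ and $x\in B^s$. We write $b\vdash_{B'}x$ if a power of $b$ lies in $\gen{x_1,\dots,x_s}B'$. A \emph{point} of $B'$ is a morphism from $B'$ to a field. Thus $b\vdash_{B'}x$ says that $x\ne0$ at every point where $b\neq0$. In Sections 1 and 2, each verification at points is a finite distinction of cases of the form ``this element is zero or invertible''. Simultaneous collapse \cite[Th\'eor\`eme 1.4]{CL} turns it into an algebraic identity. We often use the following remark.
\begin{equation}\label{eq:mono}
\text{If $x'\equiv x \bmod c$ and $c\vdash_{B'}x'$, then $x'\ne0$ at every point of $B'$ where $x\neq0$.}
\end{equation}

A \emph{subquotient} of $A$ is a localization of a quotient of $A$. Each of its elements is a unit times the image of an element of $A$. Dimension $\le-1$ means that the ring is trivial. The following facts are constructive \cite[Ch.~XIII]{LQ}.
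\begin{itemize}
\item[(D1)] If $\dim A\le m$ with $m\ge0$, and $f\in A$, then the quotient of $A$ by $fA+(\sqrt0:f)$ and the localization of $A$ at $f^\N(1+fA)$ have dimension $\le m-1$.
\item[(D2)] Dimension does not increase in subquotients. If $A/I$ and $A/J$ have dimension $\le m$, so does $A/IJ$.
\item[(D3)] If $\dim A\le r-1$, every $x\in A^r$ has a \emph{complementary sequence} $y\in A^r$:
\[x_1y_1\vdash_A0,\qquad x_iy_i\vdash_A(x_{i-1},y_{i-1})\quad(1<i\le r),\qquad 1\vdash_A(x_r,y_r).\]
\end{itemize}

For $f_1,\dots,f_p\in A$ and $H\subseteq\{1,\dots,p\}$ put
\[A_H=A\big[1/\textstyle\prod_{i\notin H}f_i\big]\big/\gen{f_i: i\in H}.\]
The filtered colimit of the rings $\prod_HA_H$ is the universal reduced zero-dimensional $A$-algebra $A^\bullet$. By \cite[\S5.3]{CL}, $\dim(B/A)\le n$ is equivalent to $\dim(A^\bullet\otimes_AB)\le n$. This holds for $B=A[X_1,\dots,X_n]$ \cite[\S5.5]{CL}.

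\subsection{Stability over a ring}

The definition and the first two lemmas are variants of Coquand's results on stable supports, presented in \cite[Ch.~XIV]{LQ}.

\begin{definition}
A $B$-algebra $B'$ is \emph{$r$-stable over $B$} if for all $x\in B^r$ and $b\in B$ there is $y\in B^r$ with $b\vdash_{B'}x+by$. The ring $B$ is \emph{$r$-stable} if it is $r$-stable over itself.
\end{definition}

If $B'$ is $r$-stable over $B$, so is every $B'$-algebra. For $r=0$ the condition means that $B'$ is trivial.

\begin{lemma}\label{lem:dim}
A subquotient $B'$ of $B$ of dimension $\le r-1$ is $r$-stable over $B$.
\end{lemma}
\begin{proof}
Take a sequence $y$ complementary to $x$ in $B'$. After multiplying its terms by units, we may suppose $y\in B^r$. At a point where $b\ne0$ and $x+by=0$, the relations (D3) give successively $x_1=y_1=0$, \dots, $x_r=y_r=0$, and then $1=0$.
\end{proof}

\begin{lemma}\label{lem:matrix}
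Let $B'$ be $r$-stable over $B$, with $r\ge1$, and let $b\in B$.
\begin{enumerate}
\item For $x\in B^s$ and $G\in B^{s\times l}$, there is $y\in B^l$ such that $b\nu\vdash_{B'}x+bGy$ for every minor $\nu$ of order $r$ of $G$.
\item If $P$ is a direct summand of $B^s$ of rank $\ge r$ and $x\in P$, there is $y\in P$ with $b\vdash_{B'}x+by$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\nu=\det G_0$, where the submatrix $G_0$ has row set $I$. Choose $y_0\in B^r$ with $b\nu^2\vdash_{B'}x_I+b\nu^2y_0$. Let $y$ be $\nu\operatorname{adj}(G_0)y_0$, completed by zeros. Then $x'=x+bGy$ satisfies $x'_I=x_I+b\nu^2y_0$, so $b\nu\vdash_{B'}x'$. Also $x'\equiv x\bmod b\nu$. Repeat with $x'$ and the next minor. By \eqref{eq:mono}, the relations already obtained persist. For \emph{2}, take for $G$ a projector onto $P$; its minors of order $r$ generate $\gen1$.
\end{proof}

\begin{lemma}\label{lem:wedge}
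Let $r\ge1$, $v,w\in B^r$ and $e_1,\dots,e_l\in B$. Let $B'$ be a $B$-algebra such that each $B'[1/e_j]$ is $(r-1)$-stable over $B$. There is $w'\in B^r$ with $w'\equiv w\bmod\gen{e_1,\dots,e_l}$ and
\[e_jv_i\vdash_{B'}v\wedge w'\qquad\text{for all }i,j.\]
\end{lemma}
\begin{proof}
For $r=1$ the $e_j$ are nilpotent in $B'$. Let $r\ge2$. The matrix of $y\mapsto v\wedge y$ has $\pm v_i^{r-1}$ among its minors of order $r-1$. By Lemma \ref{lem:matrix}, adding a multiple of $e_j$ to $w$ yields the relations of index $j$. Do this for $j=1,\dots,l$ in turn. Step $j$ changes nothing at points where $e_j=0$, and it makes $v\wedge w$ nonzero wherever $e_jv\ne0$. So it preserves the earlier relations.
\end{proof}

\subsection{Consequences of stability}

The next proposition is known \cite[Ch.~XIV]{LQ}. We include its short proof.

\begin{proposition}\label{prop:cons}
Let $B$ be $r$-stable, with $r\ge1$.
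\begin{enumerate}
\item (Kronecker) Every finitely generated ideal has the same radical as an ideal with $r$ generators.
\item (Bass) The stable range of $B$ is at most $r$: if $(x,b)\in B^r\times B$ is unimodular, some $x+by$ is unimodular.
\item (Serre, Bass) A projective module $P$ of rank $\ge r$ has a unimodular element, and $P\oplus B\simeq P'\oplus B$ implies $P\simeq P'$.
\item (Forster) A finitely generated module which is locally generated by $k\ge1$ elements is generated by $k+r-1$ elements.
\end{enumerate}
\end{proposition}
\begin{proof}
If $b\vdash_Bx+by$, then $\gen{x,b}$ and $\gen{x+by}$ have the same radical. This gives \emph{1} and \emph{2}.

Lemma \ref{lem:matrix} with $b=1$ gives a unimodular element of $P$. If $(x,b)\in P\oplus B$ is unimodular, the same lemma makes $x+by$ unimodular. Shears then carry $(x,b)$ to $(x+by,b)$, to $(x+by,1)$ and to $(0,1)$. This proves \emph{3}.

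For \emph{4}, take $s\ge k+r$ generators. The $k$-th Fitting ideal is $\gen1$, so there is a finite matrix of relations whose minors of order $s-k\ge r$ generate $\gen1$. Lemma \ref{lem:matrix} provides a unimodular relation. Since $s>r$, a change of basis as above turns it into $(0,\dots,0,1)$, and one generator can be dropped.
\end{proof}

\section{The additive inequality}

\subsection{Frames}

If $y$ is complementary to $x$, then $x+sy\neq0$ for every nonzero scalar $s$. We need a version with several parameters, in which each extra parameter costs only one coordinate.

\begin{definition}
Let $x\in B^r$ and let $B'$ be a $B$-algebra. A matrix $G\in B^{r\times\ell}$ is an \emph{$\ell$-frame for $x$ on $B'$} if, for a column $s$ of $\ell$ indeterminates,
\[s_j\vdash_{B'[s]}x+Gs\qquad(j=1,\dots,\ell).\]
\end{definition}

\begin{lemma}\label{lem:frame}
If $\dim C\le n$ with $n\ge0$, every $x\in C^{n+\ell}$ has an $\ell$-frame on $C$.
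\end{lemma}
\begin{proof}
Write $x=(x',x'')\in C^n\times C^\ell$, and let $C'$ be the localization of $C$ at $1+\gen{x''}$. By (D1), each $C'[1/x''_i]$ has dimension $\le n-1$, so it is $n$-stable over $C$. Add to $x'$ suitable multiples of $x''_1,\dots,x''_\ell$ in turn. By \eqref{eq:mono} we obtain $Y\in C^{n\times\ell}$ with $x''_i\vdash_{C'}x'+Yx''$ for all $i$. Hence there is $g\in1+\gen{x''}$ with
\[gx''_i\vdash_Cx'+Yx''\qquad(i=1,\dots,\ell).\]
Put $G=g\binom{-Y}{I_\ell}$. At a point where $x+Gs=0$ we have $x''=-gs$ and $x'+Yx''=0$. Therefore $gx''=0$, that is, $g^2s=0$. So $x''=-gs=0$. Then $g=1$, and $s=0$.
\end{proof}

\begin{corollary}\label{cor:frame}
Let $\dim(B/A)\le n$ and $x\in B^{n+\ell}$. There are $f_1,\dots,f_p\in A$ and, for each $H\subseteq\{1,\dots,p\}$, a matrix $G_H$ with entries in $B$ which is an $\ell$-frame for $x$ on $A_H\otimes_AB$.
\end{corollary}
\begin{proof}
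Apply the lemma to $C=A^\bullet\otimes_AB$. The frame and the finitely many identities which certify it are defined over some $\prod_HA_H\otimes_AB$. A frame remains a frame when multiplied by a unit, so we can clear denominators in each factor.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{th:main}
Let $A\to B$ be a ring morphism with $\dim(B/A)\le n$, where $n\ge0$.
\begin{enumerate}
\item If $\dim A\le m$, then $B$ is $(m+n+1)$-stable.
\item More generally, if $A'$ is a subquotient of $A$ of dimension $\le m$, then $B'=A'\otimes_AB$ is $(m+n+1)$-stable over $B$.
\end{enumerate}
\end{theorem}
\begin{proof}
We prove \emph{2} by induction on $m$, the case $m=-1$ being trivial. Let $m\ge0$, $r=m+n+1$, $x\in B^r$ and $b\in B$. Corollary \ref{cor:frame} gives $f_1,\dots,f_p\in A$ and $(m+1)$-frames $G_H$ for $x$. Consider the ideals of $A'$
\[J_H=\prod_{i\in H}(\sqrt0:f_i)\cdot\prod_{i\notin H}f_iA',\qquad
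J=\sum_HJ_H=\prod_i\big(f_iA'+(\sqrt0:f_i)\big).\]
Suppose that an element of $J_H$ is nonzero at some point of $B'$. Then $H$ is exactly the set of indices $i$ with $f_i=0$ there. So $H$ is determined by the point, and the point is also a point of $A_H\otimes_AB$.

\smallskip\noindent\emph{Step 1: a direction along the boundary.}
By (D1) and (D2), $\dim A'/J\le m-1$. By induction $B'/JB'$ is $(r-1)$-stable over $B$. Apply Lemma \ref{lem:wedge} to the vectors $x$ and $(1,0,\dots,0)$, with $e_j=x_j$. We obtain $w\in B^r$ such that
\begin{equation}\label{eq:w}
w\equiv(1,0,\dots,0)\bmod\gen x,\qquad x_i\vdash_{B'/JB'}x\wedge w\quad(i=1,\dots,r).
\end{equation}
These relations involve only finitely many elements of each $J_H$. The ring $A'$ is $(m+1)$-stable by Lemma \ref{lem:dim}. By Kronecker's theorem, these elements can therefore be replaced by $m+1$ elements which generate an ideal with the same radical. After multiplication by units of $A'$, the latter are the coordinates of a vector $e_H\in A^{m+1}$.

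Let $\fe$ be the ideal of $A'$ generated by the coordinates of all the $e_H$. The relations \eqref{eq:w} hold in $B'/\fe B'$. Distinguishing the cases $x=0$ and $x\ne0$, we get
\begin{equation}\label{eq:a}
\text{at a point of $B'$ where $\fe$ vanishes, $x+\lambda w\ne0$ for every scalar $\lambda\ne0$.}
\end{equation}

\smallskip\noindent\emph{Step 2: a solution away from the boundary.}
Put
\[v=x+b\sum_HG_He_H\in B^r .\]
Where $\fe$ vanishes, $v=x$. At any other point of $B'$ exactly one vector $e_H$ is nonzero, and $v=x+G_H(be_H)$. Since $G_H$ is a frame there,
\begin{equation}\label{eq:b}
\text{at a point of $B'$ where $b\ne0$ and $\fe$ does not vanish, $v\ne0$.}
\end{equation}

\smallskip\noindent\emph{Step 3: making the two compatible.}
Let $A''$ be the localization of $A'$ at $1+\fe$. If $e$ is a coordinate of some $e_H$, then $A''[1/e]$ is a subquotient of $A$, of dimension $\le m-1$ by (D1). By induction $A''[1/e]\otimes_AB$ is $(r-1)$-stable over $B$. By Lemma \ref{lem:wedge} we can change $w$ by multiples of these coordinates so that
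\[ev_i\vdash_{A''\otimes_A B}v\wedge w\qquad\text{for all $e$ and $i$.}\]
This change does not affect \eqref{eq:a}. There is then $g\in1+\fe$ such that
\begin{equation}\label{eq:c}
g\,e\,v_i\vdash_{B'}v\wedge w\qquad\text{for all $e$ and $i$.}
\end{equation}
Multiply $g$ by a unit of $A'$ so that it comes from $A$. Then \eqref{eq:c} still holds, and $g\ne0$ wherever $\fe$ vanishes.

\smallskip\noindent\emph{Conclusion.}
Put $y=gw+\sum_HG_He_H\in B^r$, so that $x+by=v+bgw$. Consider a point of $B'$ where $b\neq0$.
\begin{itemize}
\item If $\fe$ vanishes, then $x+by=x+bgw$, which is nonzero by \eqref{eq:a}.
\item If $\fe$ does not vanish and $g=0$, then $x+by=v$, which is nonzero by \eqref{eq:b}.
\item If $\fe$ does not vanish and $g\ne0$, then $v$ and $w$ are linearly independent by \eqref{eq:b} and \eqref{eq:c}. So $v+bgw\ne0$.
\end{itemize}
Thus $b\vdash_{B'}x+by$.
\end{proof}

\begin{corollary}
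Let $\dim A\le m$ and $\dim(B/A)\le n$, with $m,n\ge0$. The four assertions of Proposition \ref{prop:cons} hold for $B$ with $r=m+n+1$.
\end{corollary}

The value $m+n+1$ in Theorem \ref{th:main} is optimal for all $m$ and $n$. Indeed, for $A=\mathbb R[X_1,\dots,X_m]$, the algebra $B=\mathbb R[X_1,\dots,X_{m+n}]$ has stable range $m+n+1$ \cite{Va}.

\section{Polynomial rings}

Write $X=(X_1,\dots,X_n)$, with $n\ge1$. Over $A[X]$ we can gain one more unit. We use three classical results, all treated in \cite{Lam}.
\begin{itemize}
\item (Quillen, Suslin) Projective modules over a polynomial ring over a field are free.
\item (Quillen) A projective $A[X]$-module which is free over $A_\fp[X]$ for every maximal ideal $\fp$ is extended from $A$.
\item (Suslin) If $C$ is Noetherian and $r\ge\max(3,\dim C+2)$, the elementary group $E_r(C[X])$ is transitive on unimodular vectors.
\end{itemize}

\subsection{Extension from the boundary of a cube}

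As in \cite{Pl}, we patch along $f$ and $1+fA$. The cube variables supply the homotopies needed for the patching.

\begin{proposition}\label{prop:cube}
Let $\dim A\le m$, $j\ge0$, and let $P$ be a projective $A[X]$-module of rank $r\ge m+n+j$. Put $b=\prod_{i=1}^jT_i(1-T_i)$. If $x\in P[T_1,\dots,T_j]$ is unimodular modulo $b$, then $x+by$ is unimodular for some $y\in P[T_1,\dots,T_j]$.
\end{proposition}
\begin{proof}
Call such a $y$ a \emph{solution}, and put $B=A[X,T_1,\dots,T_j]$. We use induction on $m$, for all $j$ at once. The case $m=-1$ is trivial. Let $m\ge0$, so that $r\ge n+j$.

Suppose first that $A$ is a field. Then $P$ is free, which settles $j=0$. For $j\ge1$ we have $B/bB=C[X]$, with $C$ Noetherian of dimension $j-1$. The group $E_r(C[X])$ is transitive on unimodular vectors. For $r\ge3$ this is Suslin's theorem. For $r=2$ we have $n=j=1$, and it follows from Euclid's algorithm. Elementary matrices lift to $B$, so there is a solution.

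In general, suppose that there is no solution. A solution modulo an ideal of $A$ is a solution modulo a finitely generated subideal. By Zorn's lemma, we may therefore replace $A$ by a quotient over which there is still no solution, but over every proper quotient of which there is one. Then $A$ is nontrivial. It is also reduced, since nilpotents do not affect unimodularity. Its localization at a minimal prime is a field, so there is a solution $y$ over $A[1/f]$ for some $f\ne0$. There is also $y'\in P[T_1,\dots,T_j]$ which is a solution modulo $f$. Put $v=x+by$ and $v'=x+by'$.

Let $S=f^\N(1+fA)$, so that $\dim A_S\le m-1$. By Theorem \ref{th:main}, $B_S$ is $(m+n+j)$-stable over $B$. By Lemma \ref{lem:matrix} we can add a multiple of $f$ to $y'$ so that $bf\vdash_{B_S}v'$. Since $v'\equiv x\bmod b$, the element $v'$ is now unimodular over $B_S$.

Let $T$ be a new variable. Over $A_S$, the element $(1-T)v+Tv'$ is unimodular modulo $bT(1-T)$. By the induction hypothesis for $(m-1,j+1)$, there is $z(T)$ such that
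\[h(T)=(1-T)v+Tv'+bT(1-T)z(T)\]
is unimodular over $B_S[T]$. For some $g\in1+fA$, the element $z$ is defined and $h$ is unimodular over $B[1/fg][T]$. Write $y=y_0/f^N$ and $z=z_0/(fg)^N$, with $y_0$ and $z_0$ defined over $A$. Choose $\alpha,\beta\in A$ with $\alpha f^{N+1}+\beta g^{N+1}=1$, and put
\[s=\beta g^{N+1},\qquad y''=\alpha fy_0+sy'+\alpha\beta fg\,z_0(s).\]
At a point of $B$, the element $x+by''$ equals $v'$ if $f=0$, equals $v$ if $g=0$, and equals $h(s)$ if $fg\ne0$. It is nonzero in each case. So $y''$ is a solution, a contradiction.
\end{proof}

\subsection{Splitting and stably free modules}

\begin{theorem}\label{th:poly}
Let $\dim A\le m$, with $m\ge0$, and let $n\ge1$. Let $P$ be a projective $A[X_1,\dots,X_n]$-module of rank $\ge m+n$.
\begin{enumerate}
\item The module $P$ has a unimodular element.
\item If $P$ is stably free, it is free.
\end{enumerate}
\end{theorem}
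\begin{proof}
Assertion \emph{1} is the case $j=0$ of Proposition \ref{prop:cube}.

For \emph{2}, it suffices to show that the kernel of a unimodular row of length $r\ge m+n+1$ over $B=A[X]$ is free. This is clear for $r=2$, so let $r\ge3$. Stably free $A$-modules of rank $\ge m+1$ are free, by Lemma \ref{lem:dim} and Proposition \ref{prop:cons}. By Quillen's theorem we may thus suppose that $A$ is local.

Write the row as $(x,b)\in B^{r-1}\times B$. By Suslin's theorem over the residue field, after elementary operations $x$ is unimodular modulo finitely many nonunits $f_1,\dots,f_l$ of $A$. Each $A[1/f_i]$ has dimension $\le m-1$, so $B[1/f_i]$ is $(m+n)$-stable over $B$. For $i=1,\dots,l$, use Lemma \ref{lem:matrix} to add to $x$ a multiple of $bf_i$ so that $bf_i\vdash_Bx$. By \eqref{eq:mono}, the final vector $x$ is nonzero where all the $f_i$ vanish, where $b=0$, and where some $bf_i\ne0$. So it is unimodular, and the row is elementarily equivalent to $(0,\dots,0,1)$.
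\end{proof}

\section{The number of variables matters}

Both examples follow one plan. We construct a module with a section whose zeros are explicit. A unimodular element would place these zeros on a curve, and the residue theorem on that curve would give an impossible relation.

\subsection{Rings attached to a set of valuations}

Let $\kk$ be an algebraically closed field, $d\ge2$, and $K=\kk(z_1,\dots,z_d)$. A \emph{valuation} of $K$ means a nontrivial valuation $v:K^\times\to\mathbb Z$ which is trivial on $\kk$, not necessarily surjective. Put
\[\mu(v)=-\min\big(0,v(z_1),\dots,v(z_d)\big).\]
For $0\neq g\in\kk[z]$ we have $v(g)\ge-\mu(v)\deg g$.

\begin{definition}
A pair $(\cV,Q)$, where $\cV$ is a nonempty set of valuations and $0\ne Q\in\kk[z]$, is \emph{admissible} if the following conditions hold.
\begin{itemize}
\item[(V1)] For each $0\neq g\in\kk[z]$ there is a constant $C$ with $v(g)\le C\mu(v)$ for all $v\in\cV$.
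\item[(V2)] $v(Q)\le-\mu(v)$ for all $v\in\cV$.
\end{itemize}
For an admissible pair and $m\ge1$, put $t=1/Q$, $Y=(Y_1,\dots,Y_{m-1})$, and
\[\fm=\{f\in K\;:\;\exists\varepsilon>0\ \ \forall v\in\cV\ \ v(f)\ge\varepsilon\mu(v)\},\qquad
A=\kk+\fm[Y]\subseteq K[Y].\]
\end{definition}

\begin{lemma}\label{lem:ring}
The ring $A$ is a domain of dimension $m$, and it is local if $m=1$. Moreover $A[1/t]=K[Y]$ and $\sqrt{tA}=\fm[Y]$.
\end{lemma}
\begin{proof}
By (V1), each $f\in K^\times$ satisfies $|v(f)|\le C_f\,\mu(v)$ on $\cV$, for some constant $C_f$. In particular $\mu>0$ on $\cV$, so $1\notin\fm$. The $\kk$-vector space $\fm$ is closed under products, and it contains $t$ by (V2). For $s\in\fm$ and $f\in K$, we have $s^Nf\in\fm$ for large $N$. This gives the two equalities.

Thus the maximal ideal $\fm[Y]$ is the only prime containing $t$, and the other primes correspond to those of $K[Y]$. Hence $\dim A\le m$. Equality holds because $\fm[Y]$ strictly contains $A\cap\gen{Y}K[Y]$. Finally, for $s\in\fm$ we have $(1+s)^{-1}=1-s/(1+s)\in1+\fm$. So $\kk+\fm$ is local.
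\end{proof}

In particular $t$ is comaximal in $A[X]$ with every element of $1+\fm[Y,X]$. Put
\[F=\kk(Y,X),\qquad R=(\kk+\fm)\otimes_\kk F,\qquad R'=K\otimes_\kk F.\]
Then $A[X]\subseteq R\subseteq R'$ and $R/\fm R=F$. The ring $R'$ is a localization of $F[z]$, so $\Spec R'\subseteq\mathbb A^d_F$. A point of $F^d$ belongs to $\Spec R'$ exactly when its coordinates are algebraically independent over $\kk$.

\begin{lemma}\label{lem:curve}
Let $P$ be a projective $R$-module of rank $d$ which has a unimodular element. Let $\sigma\in P\setminus\fm P$, and suppose that its zeros in $\Spec R'$ form a finite subset $Z$ of $F^d$. There is a decomposition $P=R\oplus P'$, $\sigma=(\varphi,\sigma')$, such that the zero scheme $\Gamma$ of $\sigma'$ in $\Spec R'$ has the following properties.
\begin{enumerate}
\item The section $\sigma'$ is transverse to zero along $\Gamma\setminus Z$. The function field $L$ of each irreducible component of $\Gamma$ is a function field in one variable over $F$. It contains $K$, and $\varphi\ne0$ in $L$.
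\item Let $w$ be a place of $L/F$. Either $w$ is trivial on $K$, and then it is centred at a closed point of $\mathbb A^d_F$ lying on $\Gamma$, or $w|_K$ is a valuation which does not belong to $\cV$.
\end{enumerate}
\end{lemma}
We call the places of the first kind \emph{interior}.
\begin{proof}
Start with any decomposition. Changing it by a shear replaces $\sigma'$ by $\sigma'+\varphi y$, with $y\in P'$ arbitrary. As $\sigma\notin\fm P$ and $d\ge2$, we can arrange that $\sigma'\notin\fm P'$.

Next we use a Bertini argument, as in \cite{Sw}. Let the $y_j$ generate $P'$, and take $N\geq1$ such that all $t^Nz_i\in\fm$. Let $W\subseteq\fm P'$ be the $F$-span of the $t^Ny_j$ and $t^Nz_iy_j$. All the data extend to an open set $U\supseteq\Spec R'$ of $\mathbb A^d_F$, on which $t$ is a unit and the $y_j$ generate. At a geometric point of $U$ where $\varphi\ne0$, the sections in $\varphi W$ span the $1$-jets of $P'$. There, non-transverse vanishing of $\sigma'+\varphi y$ is a condition on $y$ of codimension $(d-1)+2>d$. Since $F$ is infinite, some $y\in W$ makes $\sigma'+\varphi y$ transverse wherever $\varphi\ne0$. Replace $\sigma'$ by this section; we still have $\sigma'\notin\fm P'$.

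The zeros of $\varphi$ on $\Gamma$ are the points of $Z$. None of them is a component of $\Gamma$, since $\Gamma$ is locally defined by $d-1$ equations. This proves \emph{1}.

If $w$ is trivial on $K$, its valuation ring contains the image of $R'$, which gives the centre. Finally, since $\sigma'\notin\fm P'$, some linear form takes on $\sigma'$ a value $1+\sum s_ic_i$, with $s_i\in\fm$ and $c_i\in F$. This element is zero in $L$. So $w(s_i)\le0$ for some $i$, and $w|_K\notin\cV$.
\end{proof}

\subsection{Optimality of the splitting theorem}

The module below is obtained by patching with a factorial row, as in \cite{Bo}. The obstruction is a version of Mumford's use of differential forms on zero-cycles \cite{Mu}.

\begin{theorem}\label{th:char0}
For all $m,n\ge1$ there are a domain $A$ of dimension $m$ containing $\mathbb Q$, and a projective $A[X_1,\dots,X_n]$-module of rank $m+n-1$ without unimodular elements.
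\end{theorem}
\begin{proof}
Let $\kk$ have characteristic $0$ and put $d=m+n-1$. If $d=1$, take $A=\kk[[T^2,T^3]]$. This ring is not seminormal, so $\operatorname{Pic}A[X_1]\ne0$ by Schanuel's example \cite{Lam}. Suppose now $d\ge2$.

\smallskip\noindent\emph{The ring.}
Let $\cV$ be the set of valuations such that
\begin{equation}\label{eq:der}
v(g)\le v(\partial g/\partial z_i)+(d-1)\mu(v)\qquad\text{for all $g\in\kk[z]$ and all $i$.}
\end{equation}
It contains $-\deg$. Differentiating until we reach a nonzero constant gives $v(g)\le(d-1)\mu(v)\deg g$, hence (V1). Put $Q=\sum z_i^{d+1}$, and apply \eqref{eq:der} to $Q$ with an index $i$ such that $v(z_i)=-\mu(v)$. This gives (V2). Let $A$ be the associated ring.

\smallskip\noindent\emph{The module.}
Rename the $d$ variables $(Y,X)$ as $x_1,\dots,x_d$. The elements $t$ and $a=1-tQ(x)$ of $B=A[X]$ are comaximal. In $B[1/t]=K[x]$ we have $a=t(Q(z)-Q(x))$, so $(z_i-x_i)_i$ is unimodular over $B[1/ta]$. Suslin's factorial theorem \cite[III.4]{Lam} says that a unimodular vector of length $d$ becomes completable when its last entry is raised to the power $(d-1)!$. Thus
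\[\rho=\big(z_1-x_1,\ \dots,\ z_{d-1}-x_{d-1},\ (z_d-x_d)^{(d-1)!}\big)\]
is the first column of an invertible matrix over $B[1/ta]$. Use this matrix to patch the free modules of rank $d$ over $B[1/t]$ and $B[1/a]$. We obtain a projective $B$-module with a section $\sigma$ equal to $\rho$ over $B[1/t]$ and to $(1,0,\dots,0)$ over $B[1/a]$.

Let $P$ be its extension to $R$. Then $\sigma\notin\fm P$, and the only zero of $\sigma$ in $\Spec R'$ is the point $x\in F^d$.

\smallskip\noindent\emph{The obstruction.}
Suppose that $P$ has a unimodular element. Apply Lemma \ref{lem:curve}, and let $L$ be the function field of a component of $\Gamma$ through $x$. It has transcendence degree $d+1$ over $\kk$. Put $\omega=dz_1\wedge\dots\wedge dz_d$ and $dx=dx_1\wedge\dots\wedge dx_d$. Define $\theta\in\Omega^1_{L/F}$ by
\[\frac{d\varphi}{\varphi}\wedge\omega=\theta\wedge dx\qquad\text{in }\Omega^{d+1}_{L/\kk}.\]
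Let $w$ be a place of $L/F$, with ring $\cO_w$ and uniformizer $\pi$. The module $\Omega^1_{\cO_w/\kk}$ has basis $d\pi,dx_1,\dots,dx_d$. Define the order $w(\eta)$ of a form $\eta$ as the least order of its coefficients on the exterior products of $d\pi/\pi,dx_1,\dots,dx_d$. Then $w(dg)\ge w(g)$ and $w(\eta\wedge\eta')\ge w(\eta)+w(\eta')$.

Suppose that $w$ is not interior. The identity $(\partial g/\partial z_i)\,\omega=\pm dg\wedge\bigwedge_{j\ne i}dz_j$ gives
\[w(g)\le w(\partial g/\partial z_i)+(d-1)\mu(w|_K)+w(\omega).\]
Since $w|_K\notin\cV$, we must have $w(\omega)\ge1$. Hence $w(\theta\wedge dx)\ge1$, which means that $\theta$ is regular at $w$.

Suppose that $w$ is interior. Then $\omega\in\Omega^d_{\cO_w/\kk}$. If the centre of $w$ is not $x$, then $\varphi$ is a unit and $\theta$ is regular. If the centre is $x$, then $z_i-x_i\in\pi\cO_w$, so $\omega\equiv dx$ modulo $\pi$ and $d\pi$. In that case $\theta$ has a simple pole, with residue the positive integer $w(\varphi)$.

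At least one place is centred at $x$. So the sum of the traces of the residues of $\theta$ is a positive integer. This contradicts the residue theorem.
\end{proof}

\subsection{A quadratic form in characteristic two}

From now on $\kk$ has characteristic $2$. For $I\subseteq\{1,\dots,d\}$, let $I^c$ be its complement and $z_I=\prod_{i\in I}z_i$. Consider the form in $2^d$ variables $\xi_I$, with its polar form:
\[q_d(z;\xi)=\sum_Iz_I\xi_I^2+\sum_{I\not\ni1}\xi_I\xi_{I^c},\qquad
\beta(\xi,\xi')=\sum_I\xi_I\xi'_{I^c}.\]
We write $q$ for this form over $\kk[z]$, and $q_d(p)$ for its specialization at $z=p$. It is nonsingular over $\kk[z]$.

Let $[a,b]$ denote $a\xi^2+\xi\eta+b\eta^2$, so that $\lambda[a,b]\simeq[\lambda a,b/\lambda]$. Over $K$,
\[q=\mathop{\perp}_{I\not\ni1}[z_I,z_{I^c}]\simeq\gen{1,z_2}\otimes\dots\otimes\gen{1,z_d}\otimes[1,z_1\cdots z_d]\]
is a Pfister form. It is therefore hyperbolic over every extension of $K$ over which it is isotropic \cite[\S9]{EKM}. We also use the Tsen--Lang theorem \cite{La}: over a field of transcendence degree $\le d-1$ over $\kk$, a quadratic form in more than $2^{d-1}$ variables is isotropic.

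Let $\cV$ be the set of valuations such that
\begin{equation}\label{eq:CS}
v(q(\xi))+v(q(\xi'))\le2v(\beta(\xi,\xi'))\qquad\text{for all }\xi,\xi'\in K^{2^d},
\end{equation}
and put $Q=z_1^{2d}+z_2^{2d+1}+\dots+z_d^{2d+1}$.

\begin{lemma}\label{lem:q}
\begin{enumerate}
\item The form $q$ is anisotropic over $K$ and over its purely transcendental extensions.
\item If a valuation $v$ is not in $\cV$, then $q$ is hyperbolic over the completion $K_v$.
\item The pair $(\cV,Q)$ is admissible.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{1}. For a nonzero vector $\xi$ of polynomials, put $|\xi|=\max_I(2\deg\xi_I+\#I)$. The polynomials $z_I\xi_I^2$ have no monomial in common, because their exponents have different parities. Also
\[2\deg(\xi_I\xi'_{I^c})\le|\xi|+|\xi'|-d.\]
Hence $\deg q(\xi)=|\xi|$, which proves \emph{1}. The same estimates show that $-\deg\in\cV$.

\emph{2}. Suppose that \eqref{eq:CS} fails for $\xi,\xi'$. Then $\beta=\beta(\xi,\xi')\ne0$, so $\xi$ and $\xi'$ are linearly independent. The equation $q\big(\xi+T\beta\xi'/q(\xi')\big)=0$ reads
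\[T^2+T+q(\xi)q(\xi')/\beta^2=0.\]
It has a root in $K_v$ by Hensel's lemma. So $q$ is isotropic, hence hyperbolic, over $K_v$.

\emph{3}. Taking for $\xi'$ the basis vector of index $I^c$ in \eqref{eq:CS}, we get
\begin{equation}\label{eq:norm}
v(q(\xi))\le2v(\xi_I)+d\mu(v)\qquad\text{for all $I$ and all }v\in\cV.
\end{equation}
We have $Q=q(\xi)$ for $\xi_\emptyset=z_1^d$, $\xi_{\{i\}}=z_i^d$ for $2\le i\le d$, and all other coordinates zero. If $\mu(v)>0$, then \eqref{eq:norm} gives $v(Q)\le-d\mu(v)$. So (V2) will follow from (V1), which implies $\mu>0$ on $\cV$.

Call an ideal of $\kk[z]$ \emph{bounded} if it has a finite subset $\Sigma$ with $\min_{g\in\Sigma}v(g)\le C\mu(v)$ on $\cV$, for some constant $C$. Any finite generating set can then serve as $\Sigma$, with another constant. The unit ideal is bounded. So are products of bounded ideals, and ideals containing a bounded ideal. For (V1) it suffices to show that every nonzero ideal is bounded.

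Otherwise there is a nonzero ideal $\fp$ which is maximal among the unbounded ideals, and it is prime by the preceding remarks. By the Tsen--Lang theorem over the fraction field of $\kk[z]/\fp$, there are a polynomial vector $\xi$ and an index $I$ with $q(\xi)\in\fp$ and $\xi_I\notin\fp$. The ideal $\fp+\gen{\xi_I}$ is bounded. So for each $v\in\cV$, either one of the generators of $\fp$ or $\xi_I$ has value $\le C\mu(v)$. In the second case $v(q(\xi))\le(2C+d)\mu(v)$ by \eqref{eq:norm}. Thus $\fp$ is bounded, a contradiction.
\end{proof}

Let $A$, $R$ and $R'$ be the rings attached to this pair. The next proof adapts the residue theorem for bilinear forms of \cite{GHKS}.

\begin{lemma}\label{lem:rec}
Let $P$, $\sigma$, $Z$ be as in Lemma \ref{lem:curve}, and suppose given a trivialization of $\bigwedge^dP$. For $p\in Z$ put $j_p=\det(\partial\sigma_i/\partial z_j)(p)\in F$, computed in a local basis of determinant $1$. If all the $j_p$ are nonzero, then $\mathop{\perp}_{p\in Z}j_p\,q_d(p)$ is hyperbolic over $F$.
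\end{lemma}
\begin{proof}
Take $\varphi$, $\sigma'$ and $\Gamma$ from Lemma \ref{lem:curve}. Since $j_p\ne0$, the section $\sigma'$ is also transverse at $Z$. So the components of $\Gamma$ are disjoint, and we may treat each one separately. Fix one, with function field $L$, and let $Z$ now denote the zeros lying on it.

Let $C$ be the regular projective curve over $F$ with function field $L$. Its dualizing sheaf $\cK$ is invertible, and it equals $\Omega^1_{C/F}$ on the smooth locus, which contains all the interior places. Define $\theta\in\Omega^1_{L/F}$ by the adjunction formula
\[\theta\wedge d\sigma'_1\wedge\dots\wedge d\sigma'_{d-1}=dz_1\wedge\dots\wedge dz_d ,\]
with differentials taken on $\mathbb A^d_F$ and $\sigma'$ written in a local basis of $P'$ of determinant $1$. Then $\theta/\varphi$ generates $\cK(Z)$ at every interior place, and its residue at $p\in Z$ is $j_p^{-1}$.

We construct a vector bundle $E$ on $C$, with generic fibre $L^{2^d}$, on which $\tilde q=(\theta/\varphi)\,q$ is a nonsingular quadratic form with values in $\cK(Z)$. At a place $w$ where the $z_i$ are regular and $\theta/\varphi$ generates $\cK(Z)$, take $E_w=\cO_w^{2^d}$. Only finitely many places remain, and none is interior. At each of them $q$ is hyperbolic over the completion $L_w$, by Lemmas \ref{lem:curve} and \ref{lem:q}. The same is then true of $\tilde q$ divided by a local generator of $\cK(Z)$. Take for $E_w$ the intersection of $L^{2^d}$ with the lattice spanned by a hyperbolic basis of the latter form.

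The polar form gives $E^\vee\otimes\cK\simeq E(-Z)$. By Serre duality, $h^0(E(-Z))=h^1(E)$ and $\chi(E(-Z))=-\chi(E)$. Hence
\[\dim_FE|_Z=2\chi(E),\qquad \dim_F\operatorname{Im}\big(H^0(E)\to E|_Z\big)=\chi(E).\]
For $\xi\in H^0(E)$, the residues of $\tilde q(\xi)\in H^0(\cK(Z))$ add up to zero. So the nonsingular form $\mathop{\perp}_pj_p^{-1}q_d(p)$ on $E|_Z$ vanishes on a subspace of half the dimension. It is therefore hyperbolic. Finally, $j_p^{-1}q_d(p)\simeq j_p\,q_d(p)$.
\end{proof}

\subsection{A counterexample to Yengui's conjecture}

\begin{theorem}\label{th:char2}
Let $m,n\ge1$, and let $d$ be even with $2\le d\le m+n-2$. There are a domain $A$ of characteristic $2$ and dimension $m$, local if $m=1$, and a unimodular row of length $d+1$ over $A[X_1,\dots,X_n]$ whose kernel has no unimodular element.
\end{theorem}
\begin{proof}
Take $A$ as above and $B=A[X]$. Choose $d+1$ of the $m+n-1$ variables $(Y,X)$ and call them $u_1,\dots,u_d,u$. Put
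\[x=(uu_1,\,u_2,\dots,u_d).\]

\noindent\emph{The row.}
Take $N\ge1$ such that all $t^Nz_i\in\fm$, and define elements of $B$ by
\[a_i=t^N(z_i-x_i)\quad(i<d),\qquad a_d=1-tQ(x).\]
The element $t$ is invertible modulo $a_d$, and $B[1/t]=K[Y,X]$. Since $z_d$ is a unit of $K$, the Chinese remainder theorem gives
\[B/\gen{a_1,\dots,a_d}=\prod_{\zeta^{2d+1}=1}K[Y,X]\big/\gen{z_1-x_1,\dots,z_{d-1}-x_{d-1},\,z_d-\zeta x_d}.\]
In each factor $uu_1=z_1$, so $u$ is a unit. Let $c\in B$ lift the unit which equals $u$ in the factor $\zeta=1$ and $1$ in the other factors. The row $(a_1,\dots,a_d,c)$ is unimodular. Let $P$ be its kernel over $R$. It suffices to show that $P$ has no unimodular element. Suppose that it has one.

\smallskip\noindent\emph{Two sections with the same zeros.}
The vector $a=(a_1,\dots,a_d)\in R^d$ is nonzero modulo $\fm$. Its zeros in $\Spec R'$ are the points $p_\zeta=(x_1,\dots,x_{d-1},\zeta x_d)$. At $p_\zeta$ its Jacobian matrix is triangular, with diagonal entries the values of $t^N,\dots,t^N,tz_d^{2d}$. So its determinant $j_\zeta$ is nonzero. By Lemma \ref{lem:rec} for the free module,
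\begin{equation}\label{eq:free}
\mathop{\perp}_\zeta j_\zeta\,q_d(p_\zeta)\quad\text{is hyperbolic.}
\end{equation}

As $d$ is even and the characteristic is $2$, the vector
\[\sigma=(a_2,a_1,a_4,a_3,\dots,a_d,a_{d-1},0)\]
belongs to $P$. It is not in $\fm P$, and it has the same zeros as $a$. Trivialize $\bigwedge^dP$ by $\det(-,\dots,-,\nu)$, where $\nu$ is any vector on which the row takes the value $1$. Near $p_\zeta$ we can take $\nu=(0,\dots,0,1/c)$. There the first $d$ coordinates identify $P$ with a free module, and the trivialization is $c^{-1}\det$. So the Jacobian of $\sigma$ at $p_\zeta$ is $j_\zeta/c(p_\zeta)$. By Lemma \ref{lem:rec} for $P$,
\begin{equation}\label{eq:P}
u^{-1}j_1\,q_d(x)\ \perp\ \mathop{\perp}_{\zeta\ne1}j_\zeta\,q_d(p_\zeta)\quad\text{is hyperbolic.}
\end{equation}

\smallskip\noindent\emph{The contradiction.}
Subtract \eqref{eq:free} from \eqref{eq:P} in the Witt group of nonsingular quadratic forms over $F$. It follows that $q_d(x)\perp u\,q_d(x)$ is hyperbolic. But
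\[q_d(x)\perp u\,q_d(x)\ \simeq\ \mathop{\perp}_{I\not\ni1}\Big([u_I,\,uu_{I^c}]\perp[uu_I,\,u_{I^c}]\Big)\ =\ q_{d+1}(u_1,\dots,u_d,u).\]
This form is anisotropic over $F$, by the first assertion of Lemma \ref{lem:q} with $d+1$ in place of $d$.
\end{proof}

Yengui's conjecture asserts that stably free $A[X_1,\dots,X_n]$-modules of rank $>\dim A$ are free. The case $m=1$ of the theorem disproves it.

\begin{corollary}
There is a local domain $A$ of dimension $1$ such that $A[X_1,X_2,X_3]$ has a non-free stably free module of rank $2$. Moreover, no lower bound on the rank which depends only on $\dim A$ forces stably free modules over all the rings $A[X_1,\dots,X_n]$ to be free.
\end{corollary}

\end{document}
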